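\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\title[Thirteen characteristics from one submodel]
{Thirteen cardinal characteristics\\ from one iteration and one submodel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\addN}{{\add(\mathcal N)}}
\newcommand{\covN}{{\cov(\mathcal N)}}
\newcommand{\nonN}{{\non(\mathcal N)}}
\newcommand{\cofN}{{\cof(\mathcal N)}}
\newcommand{\covM}{{\cov(\mathcal M)}}
\newcommand{\nonM}{{\non(\mathcal M)}}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\dfrak}{\mathfrak d}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\hfrak}{\mathfrak h}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\pfrak}{\mathfrak p}
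\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Kn}[1]{#1\textnormal{-Knaster}}
\newcommand{\prc}{\textnormal{precaliber}}
\newcommand{\scen}{\sigma\textnormal{-centered}}
\newcommand{\rest}{{\upharpoonright}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem*{notation*}{Notation}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Goldstern, Kellner, Mej\'ia and Shelah:
Cicho\'n's maximum can be forced together with
$\aleph_1<\mfrak<\pfrak<\hfrak<\addN$, with prescribed values, and with each of
their alternatives for the Knaster and precaliber numbers.

The consistency of Cicho\'n's maximum is proved along the way. We use
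$\Delta$-systems in place of preservation theorems, a single elementary submodel
with prescribed cofinalities to obtain both $\gfrak$ and the whole diagram, and
a ladder system in place of a special forcing for the precaliber number.
\end{abstract}

\maketitle

\section{Introduction}

In this work we reprove the main theorem of Goldstern, Kellner, Mej\'ia and
Shelah~\cite{GKMS1}, by which one can force
\begin{gather*}
\aleph_1<\mfrak<\pfrak<\hfrak=\gfrak<\addN<\covN<\bfrak<\nonM<\\
<\covM<\dfrak<\nonN<\cofN<\cfrak.
\end{gather*}
The values can be prescribed, some of them may coincide, and the weaker forms of
Martin's axiom can be controlled too. The full statement is
Theorem~\ref{thm:main}. For the entries of Cicho\'n's diagram see~\cite{BJ}. The
other characteristics are defined as follows.

\begin{definition}
\begin{enumerate}[(1)]
\item A subset of a poset is \emph{$k$-linked} if any $k$ of its members have a
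common lower bound, \emph{linked} if it is $2$-linked, and \emph{centered} if it
is $k$-linked for all $k$. A poset is \emph{$\sigma$-$k$-linked}
(\emph{$\sigma$-centered}) if it is a countable union of $k$-linked (centered)
sets.
\item For $k\ge2$, a poset is \emph{$k$-Knaster} (has \emph{precaliber
$\aleph_1$}) if each uncountable subset includes an uncountable $k$-linked
(centered) set. \emph{$1$-Knaster} means ccc.
\item $\MA_\mu(\mathcal C)$ says that any $\mu$ dense subsets of a poset in the
class $\mathcal C$ are met by a filter. The least $\mu$ for which this fails is
$\mfrak(\mathcal C)$, and $\mfrak=\mfrak(\textnormal{ccc})$.
\item $\pfrak$ is the least size of a subfamily of $[\omega]^{\aleph_0}$ whose
finite intersections are infinite, but which has no $\subseteq^*$-lower bound in
$[\omega]^{\aleph_0}$.
\item $\hfrak$ is the least number of open dense subsets of
$([\omega]^{\aleph_0},\subseteq^*)$ with empty intersection. $\gfrak$ is defined
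likewise for \emph{groupwise dense} sets. These are the open sets that contain,
for each partition of $\omega$ into finite intervals, the union of some
infinitely many of the intervals.
\end{enumerate}
\end{definition}

We use the following ZFC inequalities (see~\cite{Blass}):
\begin{equation}\label{eq:zfc}
\begin{gathered}
\aleph_1\le\mfrak\le\mfrak(\Kn2)\le\mfrak(\Kn3)\le\dots\le\mfrak(\prc),\\
\mfrak(\prc)\le\mfrak(\scen)\le\pfrak\le\hfrak\le\gfrak,\qquad \pfrak\le\bfrak.
\end{gathered}
\end{equation}

The proof in~\cite{GKMS1} modifies the iteration of~\cite{GKS}, relying on the
preservation theory behind it. It passes to a complete subforcing to lower
$\gfrak$, then to a second one supplied by~\cite{GKMS2}, and finally takes a
product. Several classes of characteristics are introduced to follow the values
through these steps, and the precaliber number requires a forcing of its own.

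We keep the plan of iterating, restricting and taking a product, but use no
result of these papers. There are three simplifications.
\begin{itemize}
\item All upper bounds on the left side of the diagram come from one
$\Delta$-system argument about the finished iteration.
\item We restrict only once, to a model $N$ whose traces on nine consecutive
cardinals have the nine desired cofinalities. A short covering lemma then
computes the diagram. From the iteration it needs only that small sets of reals
are bounded, so no ``cones of bounds'' have to be built or tracked.
\item One ladder system poset bounds the precaliber number in all cases of the
theorem.
\end{itemize}
Apart from basic forcing and~\eqref{eq:zfc}, we quote only the classical
Facts~\ref{fact:rel} and~\ref{fact:forcing}. The sources of the ideas are listed
in Subsection~\ref{ss:history}.

The paper is arranged as follows.
\smallskip

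\noindent\textbf{S.~\ref{sec:prelim}: Preliminaries.} We fix four relations and
the parameters.
\smallskip

\noindent\textbf{S.~\ref{sec:it}: The initial forcing.} We define a finite
support iteration $P$.
\smallskip

\noindent\textbf{S.~\ref{sec:left}: The left side.} The Cohen reals added by $P$
remain unbounded.
\smallskip

\noindent\textbf{S.~\ref{sec:m}: $\mfrak$.} We compute the Knaster and
precaliber numbers.
\smallskip

\noindent\textbf{S.~\ref{sec:N}: The right side and $\gfrak$.} We pass to
$P\cap N$, which gives twelve values.
\smallskip

\noindent\textbf{S.~\ref{sec:p}: $\pfrak$.} A product lowers $\pfrak$ and
completes the proof.
\smallskip

\noindent\textbf{S.~\ref{sec:alt}: Alternatives.} We comment on the ground
model.

\begin{notation*}
Posets are preorders, and $q\le p$ means that $q$ is stronger. Names for reals
are always nice names. A sequence of conditions is a \emph{$\Delta$-system} with
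root $\Delta$ if the domains of any two terms intersect in $\Delta$.
\end{notation*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Four relations}

For each $n$, list the clopen subsets of $2^\omega$ of measure at most $2^{-n}$
as $(O^n_v)_{v<\omega}$, beginning with the $2^n$ basic sets $[t]$, $t\in2^n$.
For $i=1,\dots,4$ we define a space $Y_i$ and, for $y\in Y_i$, sets
$y^*(n)\subseteq\omega$:
\[
\begin{array}{c|l|l}
i&Y_i&y^*(n)\\ \hline
1&\prod_{n<\omega}[\omega]^{\le n}&y(n)\\
2&2^\omega&\{v: y\notin O^n_v\}\\
3&\omega^\omega&\{v:v\le y(n)\}\\
4&\omega^\omega&\{v:v\ne y(n)\}
\end{array}
\]
For $x\in\omega^\omega$ and $y\in Y_i$, write $xR_iy$, and say that $y$
\emph{bounds} $x$, if $x(n)\in y^*(n)$ for all but finitely many $n$. Let
$\bfrak_i$ be the least size of a subset of $\omega^\omega$ without a common
bound. Let $\dfrak_i$ be the least size of a subset of $Y_i$ that contains a
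bound for every $x$.

\begin{fact}\label{fact:rel}
For $i=1,2,3,4$ respectively, $(\bfrak_i,\dfrak_i)$ equals
\[
(\addN,\cofN),\quad(\covN,\nonN),\quad(\bfrak,\dfrak),\quad(\nonM,\covM).
\]
\end{fact}

For $i=1,4$ these are the characterizations of Bartoszy\'nski and Miller
\cite[2.3.9, 2.4.1, 2.4.7]{BJ}. For $i=2$, recall that the sets
$\bigcap_m\bigcup_{n\ge m}O^n_{x(n)}$ are cofinal in the null ideal.

\subsection{Knaster posets}

\begin{fact}\label{fact:forcing}
\begin{enumerate}[(a)]
\item For $k\ge1$, finite support iterations of $k$-Knaster posets are
$k$-Knaster. (See \cite[V.4.10]{Kunen} for $k=2$; the proof works for all $k$.)
\item Adding a Cohen real adds a Suslin tree~\cite{Sh84}.
\item (Easton, see \cite[15.19]{Jech}.) Let $\xi$ be uncountable and regular.
After a ccc forcing, a ${<}\xi$-closed poset from the ground model still adds no
sequences of ordinals of length ${<}\xi$.
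\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:free}
Let $k\ge2$ and $\Gamma\subseteq[\omega_1]^{\le k}$. Call a subset of $\omega_1$
\emph{free} if it includes no member of $\Gamma$. If there is an uncountable
free set in some $k$-Knaster extension, then there is one in the ground model.
\end{lemma}

\begin{proof}
Work below a condition forcing that $\dot B$ is uncountable and free. For
uncountably many $\zeta$, choose $r_\zeta\Vdash\zeta\in\dot B$. An uncountable
set of indices on which the $r_\zeta$ are $k$-linked is free.
\end{proof}

\subsection{The parameters}

\begin{assumption}\label{asm}
GCH holds, the cardinals
\begin{gather*}
\aleph_1\le\lambda_\mfrak\le\xi\le\kappa\le\lambda_\addN\le\lambda_\covN\le
\lambda_\bfrak\le\lambda_\nonM\le\\
\le\lambda_\covM\le\lambda_\dfrak\le\lambda_\nonN\le\lambda_\cofN
\end{gather*}
are regular, and $\lambda_\infty\ge\lambda_\cofN$ is a cardinal with
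$\lambda_\infty^{<\kappa}=\lambda_\infty$.
\end{assumption}

Put $\theta_n=\lambda_\infty^{+n}$ for $0\le n\le9$. Let $\lambda_1=\kappa$, and
let $(\lambda_{2i},\lambda_{2i+1})$ be the values intended for
$(\bfrak_i,\dfrak_i)$. Thus
\begin{equation}\label{eq:nest}
\kappa=\lambda_1\le\lambda_2\le\lambda_4\le\lambda_6\le\lambda_8\le
\lambda_9\le\lambda_7\le\lambda_5\le\lambda_3\le\theta_0 .
\end{equation}

Fix $1\le k^*\le\omega$, and let $\mathcal K$ be the class of posets that are
$k$-Knaster for every finite $k$ with $1\le k\le k^*$. The choice of $k^*$ will
select one of the alternatives in the theorem.

By a \emph{Martin class} we mean $\mathcal K$, or the class of $k$-Knaster
posets for some $k\ge1$, or of precaliber $\aleph_1$ posets, or of
$\sigma$-centered posets. Such a class $\mathcal C$ is closed under passing to
subposets that contain a lower bound for each of their finite subsets that has
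one. So, by L\"owenheim--Skolem, $\MA_\mu(\mathcal C)$ need only be checked for
preorders on the set $\mu$. In particular, for uncountable $\mu$:
\begin{equation}\label{eq:local}
\text{$\MA_\mu(\mathcal C)$ can be expressed by quantifying over $\mu$ and its
subsets only.}
\end{equation}

\subsection{History}\label{ss:history}

Iterations of small forcings were used to separate the left side of the diagram
by Judah and Shelah~\cite{JS} and Brendle~\cite{Br}. That centered posets and
measure algebras keep $\addN$ small, and centered posets keep $\covN$ small, is
known from these papers and from Kamburelis~\cite{Kam}. The control of $\bfrak$
by $\Delta$-systems and ultrafilter limits is due to Goldstern, Mej\'ia and
Shelah~\cite{GMS}, building on Miller~\cite{Mi}. Lemma~\ref{lem:uf} is a
shortened form of their construction, with the ``guardrails'' of~\cite{GKS}
added generically. For a variant with matrix iterations see~\cite{BCM}.

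Cicho\'n's maximum was first forced in~\cite{GKS}, from large cardinals. The
idea of intersecting a forcing with an elementary submodel, and of reading off
values from the cofinalities of its traces, comes from~\cite{GKMS2}. The model
there is an intersection of nine models, in which four directed orders have to
be analyzed. Later treatments~\cite{CM,Me,Ya} express the method in terms of
Tukey connections. Our Lemma~\ref{lem:N} is the classical construction of models
with prescribed cofinalities (see~\cite{Bau,FM}). Lemma~\ref{lem:cover} is the
usual proof that $[\omega_n]^{\aleph_0}$ has cofinality $\aleph_n$, carried out
in such a model.

Lemma~\ref{lem:knaster} is the argument of Todor\v{c}evi\'c~\cite{To} and
Barnett~\cite{Ba} that is also used in~\cite{GKMS1}. For
$\lambda_\mfrak=\aleph_1$, Lemma~\ref{lem:ladder} is essentially Barnett's
result on uniformization in the sense of Devlin and Shelah~\cite{DS}, which
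\cite{GKMS1} applies in that case. We observe that it works at every regular
uncountable cardinal. The groupwise dense sets of Lemma~\ref{lem:g} are those of
Blass~\cite{Bl89}. The product in Section~\ref{sec:p} is taken
from~\cite{GKMS1}, where it is credited to Dow and Shelah.

\section{The initial forcing}\label{sec:it}

\subsection{Guardrails}

Let $\delta=\theta_9+\theta_9$ (ordinal sum) and $T=H(\theta_6)$. First force
with the partial functions from $\theta_7\times\delta$ to $T$ of size
${<}\theta_7$. By GCH this poset is ${<}\theta_7$-closed, $\theta_8$-cc and of
size $\theta_9$, so it preserves cofinalities. From now on $V$ denotes the
resulting extension. It satisfies
\[
2^{<\xi}=\xi,\qquad\theta_n^{<\kappa}=\theta_n\quad(n\le9),\qquad
\theta_9^{\theta_7}=\theta_9 .
\]
The rows of the generic function form a set $\mathcal H$ of $\theta_7$ functions
from $\delta$ to $T$, the \emph{guardrails}. By density:
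\begin{equation}\label{eq:guard}
\text{Every countable partial function from $\delta$ to $T$ extends to a
guardrail.}
\end{equation}

\subsection{The iterands}

We define a finite support iteration $P=P_\delta$. The $\alpha$-th iterand is a
name for a preorder on a set $Q_\alpha\in V$. So we may take the conditions to
be all finite partial functions $p$ with $p(\alpha)\in Q_\alpha$, where $q\le p$
if $\dom q\supseteq\dom p$ and $q\rest\alpha\Vdash q(\alpha)\le p(\alpha)$ for
all $\alpha\in\dom p$. Together with $P_\alpha$ we define $P_\alpha$-names
$\dot D^h_\alpha$ ($h\in\mathcal H$) for nonprincipal ultrafilters on $\omega$.
They are specified in Lemma~\ref{lem:uf}.

For $\alpha<\theta_9$ the iterand is Cohen forcing $\omega^{<\omega}$, with
generic real $c_\alpha$. At each later stage a bookkeeping device hands us a
task of one of five types. For types 1--4 the set $Q_\alpha$ is divided, in $V$,
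into countably many \emph{pieces}. For $i=1,2,3$ we take
$Q_\alpha=\omega\times\theta_{2i-1}$ with pieces $\{n\}\times\theta_{2i-1}$. The
posets described below are covered by countably many nonempty sets of size at
most $\theta_{2i-1}$. We let the $n$-th piece enumerate the $n$-th set, with
repetitions, and pull back the order.
\smallskip

\noindent\textbf{Type 0.} We are given an infinite cardinal
$Q_\alpha<\lambda_\mfrak$ and a name for a preorder on it. We use this preorder
if it belongs to $\mathcal K$, and otherwise the one in which all elements are
equivalent.
\smallskip

\noindent\textbf{Type 1.} We are given a name for a set
$A\subseteq\omega^\omega$ of size at most $\theta_1$. For finite
$u\subseteq A\times\omega$, let $y_u(n)=\{x(n):(x,m)\in u,\ m\le n\}$. We force
with those $u$ for which $y_u\in Y_1$, ordered by $\supseteq$. Any $u$ can be
extended by $(x,|u|+1)$, so the pointwise union of the generic $y_u$ is an
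$R_1$-bound for $A$. The conditions with a given size $w$ and a given
$y_u\rest kw$ form a $k$-linked set. The pieces are these sets for $k=2$.
\smallskip

\noindent\textbf{Type 2.} We are given a name for a set
$A\subseteq\omega^\omega$ of size at most $\theta_3$. Take the algebra of sets
generated by the clopen sets and the open sets
$U_{x,m}=\bigcup_{n\ge m}O^n_{x(n)}$ for $x\in A$, $m<\omega$. We force with its
members of positive measure, ordered by $\subseteq$. Let $y\in2^\omega$ be the
point with all $[y\rest n]$ in the generic filter. For $x\in A$, densely many
conditions are disjoint from some $U_{x,m}$. As $U_{x,m}$ is open, they force
$y\notin U_{x,m}$. So $y$ is an $R_2$-bound for $A$.

The conditions of relative measure ${>}1-1/k$ in a given $[t]$ form a $k$-linked
set, and these sets cover the poset by the Lebesgue density theorem. Again the
pieces are these sets for $k=2$. In the piece for $t$, all conditions have
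measure greater than $2^{-|t|-1}$.
\smallskip

\noindent\textbf{Type 3.} We are given a name for a preorder on
$\omega\times\theta_5$. We use it if all pieces are centered, and otherwise the
one in which all elements are equivalent.
\smallskip

\noindent\textbf{Type 4.} We are given $\theta_7$ names for members of
$\omega^\omega$. Enlarge them to a set $X_\alpha$ of $\theta_7$ names for
members of the compact space $(\omega+1)^\omega$ with the following property:
for each $h\in\mathcal H$ and each $\omega$-sequence from $X_\alpha$, a
designated name for its $\dot D^h_\alpha$-limit lies in $X_\alpha$. This takes
$\omega_1$ steps and uses $\theta_7^{\aleph_0}=\theta_7$. Let
$Q_\alpha=\omega^{<\omega}\times X_\alpha^{<\omega}$. In the $P_\alpha$-extension,
$(t,F')\le(s,F)$ means that $t\supseteq s$, each entry of $F$ occurs in $F'$,
and
\[
t(n)\ne x(n)\quad\text{whenever $|s|\le n<|t|$ and $x$ is (the value of) an
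entry of $F$.}
\]
The union of the generic stems is an $R_4$-bound for the given reals. Finitely
many conditions with the same stem $s$ have a common lower bound, obtained by
concatenating their second coordinates. A piece consists of all $(s,F)$ with
given $s$ and given length of $F$.
\smallskip

To summarize: Cohen and type 0 iterands have size ${<}\lambda_\mfrak$, and those
of type $i\ge1$ have size $\theta_{2i-1}$. All pieces are linked, and those of
types 3 and 4 are centered. Iterands not of type 0 are $\sigma$-$k$-linked for
all $k$. Hence $P$, and each quotient $P/G_\alpha$, belongs to $\mathcal K$.

We have $|P|=\theta_9=\theta_9^{\theta_7}$, and $P$ is ccc. So there are only
$\theta_9$ tasks given by nice names, and each mentions a bounded set of
coordinates. We arrange, as usual, that each task is handed to us cofinally
often. Since $\mfrak(\scen)\le\bfrak$, this gives:

\begin{lemma}\label{lem:lower}
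$P$ forces $\mfrak(\scen)\ge\theta_6$ and $\bfrak_i\ge\theta_{2i}$ for
$i=1,\dots,4$.\qed
\end{lemma}

\subsection{The ultrafilters}

The \emph{trunk} of an element of $Q_\alpha$ is its stem if $\alpha$ has type 4,
and the element itself otherwise. All trunks lie in $T$.

\begin{definition}
Let $h\in\mathcal H$. An \emph{$h$-sequence} is a $\Delta$-system
$\bar p=(p_j)_{j<\omega}$ such that $p_j(\alpha)$ has trunk $h(\alpha)$ whenever
it is defined, and at each root coordinate of type 4 all values lie in one
piece.

The condition $\lim\bar p$ has the root as its domain. At a coordinate $\alpha$
of type 4, where $p_j(\alpha)=(s,F_j)$, its value is $(s,F)$, where each entry
of $F$ is the designated $\dot D^h_\alpha$-limit of the corresponding entries of
the $F_j$. At other coordinates its value is $h(\alpha)$.
\end{definition}

\begin{lemma}\label{lem:uf}
The names $\dot D^h_\alpha$ ($\alpha\le\delta$) can be chosen to increase with
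$\alpha$, and so that every $h$-sequence $\bar p$ in $P_\alpha$ satisfies
\[
\lim\bar p\Vdash\{j:p_j\in\dot G_\alpha\}\in\dot D^h_\alpha .
\]
\end{lemma}

\begin{proof}
We omit the superscript $h$. Let $D_0$ be any nonprincipal ultrafilter. For
$\alpha>0$, it suffices to show that the members of the earlier ultrafilters,
together with the sets $\{j:p_j\in G_\alpha\}$ for $\lim\bar p\in G_\alpha$, are
forced to have the finite intersection property.

So let $r\in P_\alpha$ extend the limits of finitely many $h$-sequences
$\bar p^l$, and let $\dot Z$ name a member of $\dot D_\beta$, where
$\beta<\alpha$. Increasing $\beta$, we may assume $\dom r\subseteq\beta+1$. We
need a number $j$ and a common extension of $r$ and all $p^l_j$ that forces
$j\in\dot Z$.

Work in $V[G_\beta]$, where $r\rest\beta\in G_\beta$. We claim that for
$D_\beta$-almost all $j$:
\begin{enumerate}[(i)]
\item $j\in Z$, and $p^l_j\rest\beta\in G_\beta$ for all $l$;
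\item those of the values $r(\beta)$ and $p^l_j(\beta)$ that are defined have a
common lower bound.
\end{enumerate}
Item (i) follows from the induction hypothesis, applied to the sequences
$(p^l_j\rest\beta)_j$. In (ii) we can ignore each $l$ for which $\beta$ is
outside the root, since then $p^l_j(\beta)$ is defined for at most one $j$. For
the other $l$, $r(\beta)$ extends $(\lim\bar p^l)(\beta)$. This value equals
$p^l_j(\beta)$ unless $\beta$ has type 4. In that case write $r(\beta)=(t,F)$
and $p^l_j(\beta)=(s,F^l_j)$. For $|s|\le n<|t|$, the number $t(n)$ differs from
the value at $n$ of each of the limit functions. So for almost all $j$ it
differs from $x(n)$ for every entry $x$ of every $F^l_j$. Appending these
$F^l_j$ to $F$ gives the required lower bound.

Fix such a $j$. Back in $V$, we obtain $q\in P_{\beta+1}$ that extends $r$ and
all $p^l_j\rest(\beta+1)$ and forces $j\in\dot Z$. At any coordinate above
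$\beta$, the values of the $p^l_j$ have the same trunk, so they have a common
lower bound outright. Add these lower bounds to $q$.
\end{proof}

\section{Dealing with the left side}\label{sec:left}

Suppose that $\mu$ is regular, $\lambda_\mfrak\le\mu\le\theta_9$, and for $\mu$
many $\gamma<\mu$ we have a condition $p_\gamma$ with $\gamma\in\dom p_\gamma$.
By the $\Delta$-system lemma and the pigeonhole principle, we can select
distinct $\gamma_j$ ($j<\omega$) such that, writing $p_j$ for $p_{\gamma_j}$:
\begin{itemize}
\item the $p_j$ form a $\Delta$-system whose root contains no $\gamma_j$;
\item $p_j(\gamma_j)$ is the same sequence $s$ for all $j$;
\item at a root coordinate $\alpha$, the values $p_j(\alpha)$ are all equal if
$|Q_\alpha|<\mu$, and lie in one piece otherwise.
\end{itemize}
We call this \emph{thinning at $\mu$}. Let $p_j^v$ be $p_j$ with $s$ replaced by
$s^\frown v$ at the coordinate $\gamma_j$. Then $p^v_j\le p_j$ forces
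$c_{\gamma_j}(|s|)=v$. For any choice of numbers $v_j$, the conditions
$p_j^{v_j}$ form a $\Delta$-system with the same root, and the same values on
it, as the $p_j$.

\begin{lemma}\label{lem:amalg}
Let $(q_j)_{j<\omega}$ be a $\Delta$-system in $P$ with root $\Delta$.
\begin{enumerate}[(a)]
\item If for each $\alpha\in\Delta$ the values $q_j(\alpha)$ are forced to be
$k$-linked, then any $k$ of the $q_j$ have a common lower bound.
\item Suppose that at each $\alpha\in\Delta$ the values are all equal, or lie in
one piece of type $2$, $3$ or $4$. Then for every $k$, some $k$ of the $q_j$
have a common lower bound.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go through the coordinates of the $k$ conditions in increasing order,
building a lower bound $q$ of their initial segments. Outside the root there is
only one value, and we copy it. At $\alpha\in\Delta$, strengthen $q$ in
$P_\alpha$ to decide a lower bound of the $k$ values, and append that bound.

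(b) For each $\alpha\in\Delta$ and each $k$ there is a $k'$ for which it is
forced that among any $k'$ of the values at $\alpha$, some $k$ have a common
lower bound. For equal values and for centered pieces take $k'=k$. In a piece of
type 2 all sets have measure greater than some fixed $\varepsilon>0$, and we
take $k'\ge k/\varepsilon$. The sum of $k'$ characteristic functions then has
integral greater than $k$, so some $k$ of the sets intersect in positive
measure.

Let $\alpha_0<\dots<\alpha_{e-1}$ enumerate $\Delta$. Put $k_e=k$, and going
downwards let $k_l$ be the number $k'$ for $\alpha_l$ and $k_{l+1}$. Start with
$k_0$ of the conditions and proceed as in (a). At $\alpha_l$, let $q$ also
decide which $k_{l+1}$ of the remaining $k_l$ values have a lower bound, and
discard the other conditions.
\end{proof}

\begin{lemma}\label{lem:unb}
Let $1\le i\le4$ and $\mu\in\{\theta_{2i},\theta_{2i+1}\}$, and let $\dot y$
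name a member of $Y_i$. Then there is a $\beta<\mu$ such that $P$ forces
$\neg(c_\gamma R_i\dot y)$ for all $\gamma\in[\beta,\mu)$.
\end{lemma}

\begin{proof}
Otherwise, for $\mu$ many $\gamma<\mu$ there is a condition $p_\gamma$ forcing
$c_\gamma(n)\in\dot y^*(n)$ for all $n\ge|p_\gamma(\gamma)|$. Thin at $\mu$ and
put $m=|s|$. Then
\[
p^v_j\Vdash v\in\dot y^*(m)\qquad\text{for all $j$ and $v$.}
\]
On the root, the values are equal except possibly at coordinates of type
greater than~$i$, where they lie in one piece.

\emph{Case $i=1$.} By Lemma~\ref{lem:amalg}(b), some $m+1$ of the conditions
$p^j_j$ have a common lower bound. It forces $|\dot y(m)|>m$, a contradiction.

\emph{Case $i=2$.} Pieces of types 3 and 4 are centered. By
Lemma~\ref{lem:amalg}(a), the $p^j_j$ with $j<2^m$ have a common lower bound. It
forces $\dot y\notin\bigcup_{j<2^m}O^m_j=2^\omega$.

\emph{Case $i=3$.} By~\eqref{eq:guard}, $(p^j_j)_{j<\omega}$ is an $h$-sequence
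for some $h\in\mathcal H$. By Lemma~\ref{lem:uf}, its limit forces
$j\le\dot y(m)$ for infinitely many $j$.

\emph{Case $i=4$.} All $p_j$ have the same restriction to the root. Extend this
restriction to a condition $r$ forcing $\dot y(m)=v$ for some $v$. Choose $j$
such that $\dom p_j$ meets $\dom r$ only in the root. Then $r$ is compatible
with $p^v_j$, which forces $\dot y(m)\ne v$.
\end{proof}

\section{Dealing with \texorpdfstring{$\mfrak$}{m} and the precaliber number}
\label{sec:m}

From now on $G$ is $P$-generic over $V$.

\begin{lemma}\label{lem:MA}
In $V[G]$, $\mfrak(\mathcal K)\ge\lambda_\mfrak$.
\end{lemma}

\begin{proof}
Let $Q\in\mathcal K$ be a preorder on some $\mu<\lambda_\mfrak$, given with
$\mu$ dense sets. There is a stage $\alpha$ at which $Q$ is handed to us as a
task of type 0 and the dense sets are already in $V[G_\alpha]$. It suffices to
see that $Q\in\mathcal K$ holds in $V[G_\alpha]$. Clearly $Q$ is ccc there. Let
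$2\le k\le k^*$ be finite, and let $(q_\zeta)_{\zeta<\omega_1}\in V[G_\alpha]$
be a sequence in $Q$. Apply Lemma~\ref{lem:free} to $P/G_\alpha$ and the sets of
at most $k$ indices whose conditions have no common lower bound.
\end{proof}

\begin{lemma}\label{lem:ladder}
In $V[G]$, $\mfrak(\prc)\le\lambda_\mfrak$.
\end{lemma}

\begin{proof}
In $V$, let $S$ be the stationary set of ordinals of cofinality $\omega$ below
$\lambda_\mfrak$. For each $\gamma\in S$ fix a \emph{ladder}, i.e., an
increasing cofinal map $\eta_\gamma:\omega\to\gamma$. In $V[G]$, for a partial
function $u$ from $S$ to $\omega$, let
\[
f_u=\bigl\{\bigl((n,\eta_\gamma(n)),\,c_\gamma(n)\bigr):
\gamma\in\dom u,\ n\ge u(\gamma)\bigr\}.
\]
Let $U$ consist of the finite $u$ for which $f_u$ is a function, ordered by
$\supseteq$. Distinct ladders are eventually different, so
$\{u\in U:\gamma\in\dom u\}$ is dense for each $\gamma\in S$.

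\emph{No filter meets all these dense sets.} Otherwise some $p\in P$ forces that
$\dot u:S\to\omega$ is total and $f_{\dot u}$ is a function. For $\gamma\in S$,
choose $p_\gamma\le p$ forcing $\dot u(\gamma)\le m_\gamma$, where
$m_\gamma=|p_\gamma(\gamma)|$. By Fodor's lemma, $m_\gamma=m$ and
$\eta_\gamma(m)$ are constant on a stationary set. Thin these conditions at
$\lambda_\mfrak$. Since all pieces are linked, $p^0_0$ and $p^1_1$ are
compatible by Lemma~\ref{lem:amalg}(a). A common extension forces that
$f_{\dot u}$ takes both values $0$ and $1$ at $(m,\eta_{\gamma_0}(m))$, a
contradiction.

\emph{$U$ has precaliber $\aleph_1$.} Let $A\subseteq U$ be uncountable. We may
assume that $A$ is a $\Delta$-system whose members agree on the root $\Delta$.
Choose distinct $u_\zeta\in A$ ($\zeta<\omega_1$) recursively. Let $L_\zeta$ be
the union of the ranges of the ladders $\eta_\gamma$ for
$\gamma\in\bigcup_{\zeta'<\zeta}\dom u_{\zeta'}$. The closure of $L_\zeta$ in
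the ordinals is countable, so we can choose $u_\zeta$ such that the domain of
its non-root part $u'_\zeta$ avoids this closure. Each ladder $\eta_\gamma$ with
$\gamma\in\dom u'_\zeta$ then meets $L_\zeta$ finitely often. Hence
\[
t_\zeta=f_{u'_\zeta}\rest(\omega\times L_\zeta)
\]
is finite. The countable sets $L_\zeta$ increase continuously, so by Fodor's
lemma $t_\zeta$ has a constant value $t$ on an uncountable set $B$.

Let $\zeta'<\zeta$ be in $B$. The domain of $f_{u_{\zeta'}}$ is included in
$\omega\times L_\zeta$, and the restriction of $f_{u_\zeta}$ to this set is
included in $f_{u_\zeta\rest\Delta}\cup t\subseteq f_{u_{\zeta'}}$. So the
functions $f_{u_\zeta}$ ($\zeta\in B$) agree pairwise, and every finite union of
the $u_\zeta$ ($\zeta\in B$) is a condition.
\end{proof}

\begin{lemma}\label{lem:knaster}
In $V[G]$, $\mfrak(\Kn k)=\aleph_1$ whenever $1\le k<k^*$.
\end{lemma}

\begin{proof}
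All quotients $P/G_\alpha$ are $(k+1)$-Knaster. For $k=1$, take a normal Suslin
tree in $V[c_0]$. By Lemma~\ref{lem:free}, applied to the comparable pairs, it
has no uncountable antichain in $V[G]$. So it is still Suslin, and
$\mfrak=\aleph_1$.

Let $k\ge2$. A \emph{fan} is a set of $k+1$ countable ordinals $\gamma$ such
that, for some level $n$, the $c_\gamma\rest n$ are equal and the $c_\gamma(n)$
are pairwise different. In the Cohen extension $V[G_{\omega_1}]$, every
uncountable $B\subseteq\omega_1$ includes a fan. Indeed, below any condition
forcing that $\dot B$ is uncountable, take $p_\gamma\Vdash\gamma\in\dot B$ with
$\gamma\in\dom p_\gamma$ for uncountably many $\gamma$. Some $k+1$ of these form
a $\Delta$-system, agree on the root, have $\gamma$ outside the root, and have
the same $p_\gamma(\gamma)$. Extend their union by giving the $k+1$ stems
different next values. By Lemma~\ref{lem:free}, every uncountable subset of
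$\omega_1$ in $V[G]$ includes a fan as well.

In $V[G]$, consider the finite partial functions $u$ from $\omega_1$ to $\omega$
that are not constant on any fan, ordered by $\supseteq$. Any ordinal can be
added to the domain by giving it a new value. A filter meeting these $\aleph_1$
dense sets would partition $\omega_1$ into countably many sets without fans,
which is impossible. It remains to show that the poset is $\sigma$-$k$-linked.

To $u$ assign an $m$ such that the $c_\gamma\rest m$ ($\gamma\in\dom u$) are
distinct, and the finite set $\{(c_\gamma\rest m,u(\gamma)):\gamma\in\dom u\}$.
If $u_1,\dots,u_k$ receive the same data, then their union is a function, whose
value at $\gamma$ depends only on $c_\gamma\rest m$. Suppose that it is constant
on a fan of level $n$. If $n<m$, replace each member of the fan by the member of
$\dom u_1$ with the same $c_\gamma\rest m$. This gives a fan on which $u_1$ is
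constant. If $n\ge m$, all $k+1$ members have the same $c_\gamma\rest m$,
although two of them lie in the domain of one $u_l$. Both cases are impossible.
\end{proof}

Every poset of precaliber $\aleph_1$ belongs to $\mathcal K$, so we have shown:

\begin{corollary}\label{cor:m}
In $V[G]$, $\mfrak(\mathcal K)=\mfrak(\prc)=\lambda_\mfrak$, and
$\mfrak(\Kn k)=\aleph_1$ for $1\le k<k^*$.
\end{corollary}

\section{One submodel, dealing with the right side and
\texorpdfstring{$\gfrak$}{g}}\label{sec:N}

Work in $V$. Let $\mathcal X$ be the set of $P$-names for members of
$\omega^\omega$, so $|\mathcal X|=\theta_9$. Fix a large regular $\chi$. In this
section a \emph{model} is a ${<}\kappa$-closed elementary submodel of $H(\chi)$
that includes $\theta_0$ and contains the iteration, $\mathcal X$ and
$\theta_0,\dots,\theta_9$ as elements.

\begin{lemma}\label{lem:N}
There is a model $N$ of size $\theta_0$ such that:
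\begin{enumerate}[(a)]
\item For $1\le n\le9$, $N\cap\theta_n$ has a cofinal subset $C_n$ of order type
$\lambda_n$.
\item $N$ is the union of an increasing chain $(M_\alpha)_{\alpha<\kappa}$ of
models, none of which includes $N\cap\theta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $N_{10}=H(\chi)$. For $n=9,\dots,1$, suppose that $N_{n+1}$ is a
model including $\theta_n$ and the sets $C_l$ for $l>n$. Choose an increasing
chain $(M^n_\alpha)_{\alpha<\lambda_n}$ of models of size $\theta_{n-1}$ inside
$N_{n+1}$, each including $\theta_{n-1}$ and these $C_l$, such that
\[
\sup(M^n_\alpha\cap\theta_n)\in M^n_{\alpha+1}\cap\theta_n .
\]
This is possible because $\theta_{n-1}^{<\kappa}=\theta_{n-1}$ and $\theta_n$ is
a regular cardinal included in $N_{n+1}$. Let $C_n$ be the set of these suprema,
and let $N_n$ be the union of the chain. Since $\lambda_n$ is regular and
$\kappa\le\lambda_n\le\theta_0$, $N_n$ is a model of size $\theta_{n-1}$. The
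set $C_n$ has order type $\lambda_n$ and is cofinal in $N_n\cap\theta_n$.

Put $N=N_1$ and $M_\alpha=M^1_\alpha$. As $C_n\subseteq N\subseteq N_n$, the set
$C_n$ is cofinal in $N\cap\theta_n$.
\end{proof}

\begin{lemma}\label{lem:cover}
For each $n\le8$ there is a family $\mathcal B_n\subseteq N$ of at most
$\max_{l>n}\lambda_l$ subsets of $\mathcal X$, each of size at most $\theta_n$,
such that every subset of $\mathcal X\cap N$ of size less than
$\min_{l>n}\lambda_l$ is included in a member of $\mathcal B_n$.
\end{lemma}

\begin{proof}
Start with $\mathcal B_9=\{\mathcal X\}$. Given $\mathcal B_n$, choose for each
$B\in\mathcal B_n$ a surjection $f_B:\theta_n\to B$ in $N$, and let
\[
\mathcal B_{n-1}=\{f_B[\gamma]:B\in\mathcal B_n,\ \gamma\in C_n\}.
\]
The bounds on sizes are clear. Suppose that $A\subseteq B\cap N$ and
$|A|<\lambda_n$. By elementarity, each member of $A$ has a preimage in
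$N\cap\theta_n$. Some $\gamma\in C_n$ exceeds all these preimages, so
$A\subseteq f_B[\gamma]$.
\end{proof}

We recall what it means to restrict $P$ to a model $M$. By elementarity,
compatibility in $P\cap M$ agrees with compatibility in $P$. So the antichains
of $P\cap M$ are countable and belong to $M$, and the maximal ones are maximal
in $P$. Thus $P\cap M$ is a ccc complete subforcing of $P$. For $\mu<\kappa$,
its nice names for subsets of $\mu$ are exactly the nice $P$-names for subsets
of $\mu$ that belong to $M$. Hence $V[G\cap M]$ has the same subsets of $\mu$ as
$M[G]$, which is an elementary submodel of $H(\chi)^{V[G]}$.

Put $W=V[G\cap N]$. Every $P\cap N$-generic extension of $V$ has this form. By
the last paragraph and~\eqref{eq:local}, for each Martin class $\mathcal C$ and
each uncountable $\mu<\kappa$,
\begin{equation}\label{eq:transfer}
W\models\MA_\mu(\mathcal C)\quad\text{iff}\quad V[G]\models\MA_\mu(\mathcal C).
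\end{equation}

\begin{lemma}\label{lem:cichon}
In $W$, $\cfrak=\lambda_\infty$ and
$(\bfrak_i,\dfrak_i)=(\lambda_{2i},\lambda_{2i+1})$ for $i=1,\dots,4$.
\end{lemma}

\begin{proof}
Every real of $W$ has a name in $N$, and $c_\gamma\in W$ for all
$\gamma\in N\cap\theta_9$. So $\cfrak=\theta_0=\lambda_\infty$.

Let $n\in\{2i,2i+1\}$. For a name $\dot y\in N$ of a member of $Y_i$, the least
$\beta<\theta_n$ as in Lemma~\ref{lem:unb} belongs to $N$. So each
$y\in Y_i\cap W$ bounds $c_\gamma$ only for a bounded set of $\gamma\in C_n$.
Since $\lambda_n$ is regular, it follows that
$\bfrak_i\le\lambda_n\le\dfrak_i$. In particular $\bfrak_i\le\lambda_{2i}$ and
$\dfrak_i\ge\lambda_{2i+1}$.

For the converse, let $\mathcal B=\mathcal B_{2i-1}$. By~\eqref{eq:nest},
$|\mathcal B|\le\lambda_{2i+1}$, and $\mathcal B$ covers the subsets of
$\mathcal X\cap N$ of size ${<}\lambda_{2i}$. Each $B\in\mathcal B$ belongs to
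$N$ and has size ${<}\theta_{2i}$. By Lemma~\ref{lem:lower} and elementarity,
there is a name $\dot y_B\in N$ that is forced to bound all members of $B$. By
the ccc, any set of fewer than $\lambda_{2i}$ members of $\omega^\omega$ in $W$
is included in the set of values of a ground model subset of $\mathcal X\cap N$
of size ${<}\lambda_{2i}$. It is therefore bounded by one of the $y_B$. As the
family $(y_B)_{B\in\mathcal B}$ is in $W$, we get $\bfrak_i\ge\lambda_{2i}$ and
$\dfrak_i\le\lambda_{2i+1}$.
\end{proof}

\begin{lemma}\label{lem:g}
In $W$, $\pfrak=\hfrak=\gfrak=\kappa$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lower} and~\eqref{eq:transfer} give $\mfrak(\scen)\ge\kappa$.
By~\eqref{eq:zfc} it remains to show $\gfrak\le\kappa$.

Let $W_\alpha=V[G\cap M_\alpha]$. Every real of $W$ lies in some $W_\alpha$. On
the other hand, $c_\gamma\in W\setminus W_\alpha$ for
$\gamma\in N\cap\theta_1\setminus M_\alpha$. Indeed, for a name
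$\dot x\in M_\alpha$, the set of $\gamma$ such that some condition forces
$\dot x=c_\gamma$ is countable by the ccc. It belongs to $M_\alpha$, so it is
included in $M_\alpha$.

In $W$, let $\mathcal G_\alpha$ consist of the infinite sets $a\subseteq\omega$
that have no infinite subset in $W_\alpha$. These $\kappa$ families are open and
have empty intersection. To see that $\mathcal G_\alpha$ is groupwise dense,
take an interval partition and index it as $(I_t)_{t\in\omega^{<\omega}}$.
Choose $\beta\ge\alpha$ such that this indexed family is in $W_\beta$, and
choose $x\in\omega^\omega\setminus W_\beta$. From any infinite subset $d$ of
$a=\bigcup_nI_{x\rest n}$ we recover $x=\bigcup\{t:d\cap I_t\ne\emptyset\}$. So
$d\notin W_\beta$, and $a\in\mathcal G_\alpha$.
\end{proof}

\section{A product, dealing with \texorpdfstring{$\pfrak$}{p}}\label{sec:p}

Let $Q=(2^{<\xi})^V$, ordered by end extension, and let $W'=W[z]$, where
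$z\in2^\xi$ is $Q$-generic over $W$. Thus $W'$ is an extension of $V$ by
$(P\cap N)\times Q$. By Fact~\ref{fact:forcing}(c), $W'$ and $W$ have the same
sequences of ordinals of length ${<}\xi$, and in particular the same reals.
Since also $|Q|=\xi$, they have the same cofinalities, and every set of reals in
$W'$ is included in a set from $W$ of the same cardinality.

\begin{lemma}\label{lem:p}
In $W'$, $\pfrak=\xi$ and $\hfrak=\gfrak=\kappa$, while $\cfrak$ and all
$\bfrak_i$, $\dfrak_i$ have the same values as in $W$.
\end{lemma}

\begin{proof}
Witnesses for $\bfrak_i$ and $\dfrak_i$ from $W$ remain witnesses in $W'$. Any
witness in $W'$ is included in a set from $W$ of the same size, which is a
witness in $W$. So these cardinals and $\cfrak$ do not change. The families
$\mathcal G_\alpha$ still show $\gfrak\le\kappa$. There are no new sets of fewer
than $\xi$ reals, so $\pfrak\ge\xi$.

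In $W$ we have $\pfrak\ge\xi$. So we can choose infinite sets
$a_t\subseteq\omega$ ($t\in Q$) by recursion, such that $a_t\subseteq^*a_s$ for
$s\subseteq t$, and $a_{t^\frown0}\cap a_{t^\frown1}=\emptyset$. Suppose that an
infinite set $b$ is almost included in $a_{z\rest\alpha}$ for all $\alpha<\xi$.
Then $b\in W$, and so $z=\bigcup\{t:b\subseteq^*a_t\}\in W$, which is false.
Hence $\pfrak=\xi$ in $W'$.

It remains to show $\hfrak\ge\kappa$. For $\xi=\kappa$ this follows from
$\pfrak\le\hfrak$. Let $\xi<\kappa$, and in $W$ let $\dot E_\alpha$
($\alpha<\mu$), with $\mu<\kappa$, be $Q$-names for open dense subsets of
$[\omega]^{\aleph_0}$. For each $\alpha<\mu$ and $t\in Q$, the set of those $b$
that some extension of $t$ forces into $\dot E_\alpha$ is open dense in $W$.
There are fewer than $\kappa$ such sets, and $\hfrak=\kappa$ in $W$, so some $b$
belongs to all of them. Then $Q$ forces $b\in\bigcap_{\alpha<\mu}\dot E_\alpha$.
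\end{proof}

We can now prove the theorem of~\cite{GKMS1}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm}, there is a cofinality preserving poset that forces
\begin{gather*}
\pfrak=\xi,\qquad\hfrak=\gfrak=\kappa,\qquad\cfrak=\lambda_\infty,\\
\addN=\lambda_\addN,\quad\covN=\lambda_\covN,\quad\bfrak=\lambda_\bfrak,\quad
\nonM=\lambda_\nonM,\\
\covM=\lambda_\covM,\quad\dfrak=\lambda_\dfrak,\quad\nonN=\lambda_\nonN,\quad
\cofN=\lambda_\cofN,
\end{gather*}
together with whichever one of the following is chosen in advance:
\begin{enumerate}[(1)]
\item $\mfrak=\mfrak(\prc)=\lambda_\mfrak$.
\item $\mfrak(\Kn k)=\aleph_1$ and $\mfrak(\Kn{(k+1)})=\lambda_\mfrak$, for a
given $1\le k<\omega$.
\item $\mfrak(\Kn k)=\aleph_1$ for all $1\le k<\omega$, and
$\mfrak(\prc)=\lambda_\mfrak$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $k^*=1$, $k^*=k+1$ or $k^*=\omega$, respectively. Add the guardrails, and
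then force with $(P\cap N)\times Q$. By Fact~\ref{fact:rel} and
Lemmas~\ref{lem:cichon} and~\ref{lem:p}, the displayed equations hold in the
extension $W'$.

Let $\mathcal C$ be a Martin class. By~\eqref{eq:local} and~\eqref{eq:transfer},
for uncountable $\mu<\xi$ the statement $\MA_\mu(\mathcal C)$ has the same truth
value in $W'$, $W$ and $V[G]$. Moreover, $\mfrak(\mathcal C)\le\pfrak=\xi$ in
$W'$. Therefore
\[
\mfrak(\mathcal C)^{W'}=\min\bigl\{\mfrak(\mathcal C)^{V[G]},\,\xi\bigr\}.
\]
As $\lambda_\mfrak\le\xi$, the values in Corollary~\ref{cor:m} hold in $W'$.
This is the chosen alternative, since for finite $k^*$ the class $\mathcal K$
consists of the $k^*$-Knaster posets.
\end{proof}

\section{Alternatives}\label{sec:alt}

The forcing that adds the guardrails can be left out of the final extension. It
does not change $H(\lambda_\infty^+)$, and $|P\cap N|=\lambda_\infty$. So the
original ground model contains a ccc poset $P'$ isomorphic to $P\cap N$. Forcing
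with $P'\times Q$ over either ground model produces the same
$H(\lambda_\infty^+)$, and this structure computes all characteristics in
Theorem~\ref{thm:main}. Hence $P'\times Q$ works over the original ground model.

For the same reason, GCH in Assumption~\ref{asm} can be replaced by
$2^{<\xi}=\xi$. Its only other use was to provide $2^{\theta_n}=\theta_{n+1}$
for $n\le8$. These equations can first be forced, for the successors of
$\lambda_\infty$ in the new model, without changing $H(\lambda_\infty^+)$.

\end{document}
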